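\documentclass[12pt, reqno]{amsart}
\usepackage[top=3cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\def\ddb{\partial\bar\partial}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\Ric{\operatorname{Ric}}
\def\dv{\operatorname{div}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\PP{\mathbb{P}^1}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Collapsed limits of the continuity equation]{The continuity equation and the Chern-Ricci flow: every closed Riemannian manifold is a collapsed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed Riemannian manifold is the Gromov-Hausdorff limit, at a finite-time singularity, of a solution to the Hermitian continuity equation which also solves the Chern-Ricci flow. The initial metric can be chosen balanced with non-negative Chern-Ricci curvature. Alternatively, the complex manifold can be chosen projective. We also construct a single solution on a threefold which shrinks to a point and has every simply connected closed Riemannian manifold as a limit of rescalings.
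\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

\noindent Song-Tian \cite{st17} proposed that the K\"ahler-Ricci flow should carry out Mori's program on a projective manifold, and that when the flow collapses it should converge to a space canonically attached to the manifold. In finite time this space should be the base of a Fano fibration, and in infinite time the canonical model. La Nave-Tian \cite{lt16} formulated an elliptic version of this \textit{Analytic Minimal Model Program}. Both versions make sense on any compact complex manifold $X$ with a Hermitian metric $\omega_0$. Writing $\Ric\omega=-i\ddb\log\omega^n$ for the Chern-Ricci form, the two equations are the Chern-Ricci flow \cite{gill11,tw15}
\begin{equation}\label{Intro:CRF}
\partial_t\omega=-\Ric\omega,\qquad \omega(0)=\omega_0,
\end{equation}
and the continuity equation \cite{sw20}
\begin{equation}\label{Intro:CE}
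\omega=\omega_0-t\Ric\omega .
\end{equation}
By theorems of Tosatti-Weinkove \cite{tw15} and Sherman-Weinkove \cite{sw20}, each has a unique solution on the maximal interval $[0,T)$, where
\begin{equation}\label{Intro:T}
T=\sup\{t>0:\ \omega_0-t\Ric\omega_0+i\ddb\psi>0\text{ for some }\psi\in C^\infty(X)\}.
\end{equation}

A main reason for studying these equations is the hope for a Hermitian version of the program, in which the limit as $t\to T$ detects the structure of $X$; see \cite{lss23,tw22}. The evidence comes from a list of collapsed Gromov-Hausdorff limits, obtained for suitable initial metrics. Non-K\"ahler properly elliptic surfaces collapse to their base curves \cite{twy15,sw20}. Inoue surfaces and diagonal Hopf surfaces collapse to circles \cite{tw13,ftwz16,ss22}. Oeljeklaus-Toma manifolds collapse to flat tori, by work of Zheng \cite{zheng17} for \eqref{Intro:CRF} and of Liang-Shen-Smith \cite{lss23} for \eqref{Intro:CE}. Torus bundles over flag manifolds are treated in \cite{cgg25}. Thus the limit need not be a complex space, but in these examples it is very special. It is natural to ask which spaces can occur.

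We show that at a finite-time singularity all closed Riemannian manifolds occur. Manifolds are assumed connected throughout. Recall that a Hermitian metric $\omega$ in complex dimension $n$ is \textit{balanced} if $d\omega^{n-1}=0$ \cite{michelsohn82}. Such a metric is in particular Gauduchon.

\begin{thm}\label{Intro:ThmMain}
Let $M$ be a closed smooth manifold. There is a compact complex parallelizable manifold $N$ such that $X=\PP\times N$ has the following property. For every Riemannian metric $g_M$ on $M$ there is a balanced metric $\omega_0$ on $X$ for which \eqref{Intro:CRF} and \eqref{Intro:CE} have the same solution $\omega(t)$, with $T=1$, and:
\begin{enumerate}
\item[(i)] $(X,\omega(t))$ converges to $(M,g_M)$ in the Gromov-Hausdorff sense as $t\to1$;
\item[(ii)] $\omega(t)$ converges smoothly to a non-negative $(1,1)$-form as $t\to1$;
\item[(iii)] $\Ric\omega(t)\geq0$, and the Chern scalar curvature is equal to $1/(1-t)$.
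\end{enumerate}
\end{thm}

\noindent For example, the limit can be an exotic sphere, a hyperbolic three-manifold, a non-orientable manifold, or a manifold with any finitely presented fundamental group, with any metric on it. By (ii) and (iii) this happens for solutions which are as well behaved as the standard one on the Hopf surface. Consequently the Gauduchon or balanced condition, a Chern-Ricci lower bound, a Type I bound on the Chern scalar curvature and smooth convergence of the forms, even taken together, exclude no closed Riemannian manifold as a limit.

The phenomenon is also present on manifolds for which the algebraic program is trivial.

\begin{thm}\label{Intro:ThmProj}
Let $M$ be a closed smooth manifold. There are a smooth projective curve $C$ and an abelian variety $A$ such that $X=\PP\times C\times A$ has the following property. For every Riemannian metric $g_M$ on $M$ there is a Hermitian metric $\omega_0$ on $X$ for which \eqref{Intro:CRF} and \eqref{Intro:CE} have the same solution, with $T=1$. This solution satisfies (i) and (ii), and
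\begin{equation*}
-\omega\leq\Ric\omega\leq\frac{\omega}{1-t}.
\end{equation*}
\end{thm}

\noindent From a K\"ahler initial metric, both equations collapse only the fibers of the Mori fibration $X\to C\times A$; see \cite{ssw13,zz20}.

Finally we consider solutions which shrink to a point. For the K\"ahler-Ricci flow in the anticanonical class of a Fano manifold, the rescaled metrics converge to a unique limit \cite{cw20,csw18}. In the Hermitian setting one solution can have a very large set of rescaled limits.

\begin{thm}\label{Intro:ThmExt}
Let $E$ be the square elliptic curve. There is a Hermitian metric $\omega_0$ on $X=\PP\times E\times E$ for which \eqref{Intro:CRF} and \eqref{Intro:CE} have the same solution, with $T=1$, satisfying (ii), (iii) and $\diam(X,\omega(t))\to0$, and having the following property. For every simply connected closed Riemannian manifold $(M,g_M)$ of diameter one, of any dimension, there are times $t_j\to1$ such that $(X,\omega(t_j))$, rescaled to diameter one, converges to $(M,g_M)$ in the Gromov-Hausdorff sense.
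\end{thm}

\begin{remark}
All three theorems concern finite-time singularities. They do not determine the limits of normalized solutions as $t\to\infty$, where the limiting form is closed. They also leave open which limits arise from initial metrics with $\ddb\omega_0=0$.
\end{remark}

Our solutions are affine in $t$, as are the explicit solutions on Hopf surfaces \cite{tw13,tw15} and the homogeneous solutions \cite{lr15}. The idea that a non-integrable kernel of the limiting form collapses additional directions is taken from the work of Tosatti-Weinkove on Hopf surfaces \cite{tw13}, and goes back to Chow's theorem \cite{chow39}. Here we use the factor $\PP$ to make a single null line field generate infinitely many prescribed complex vector fields. The main step is then to build a smooth map onto $M$ whose fibers, including the singular ones, are collapsed by the complex vector fields tangent to them. Maps with connected fibers were constructed in the topological setting by Walsh \cite{walsh75}, and were used by Ferry-Okun \cite{fo95} to approximate length spaces by Riemannian manifolds. We use these two ideas directly in the proof of Theorem \ref{Intro:ThmExt}. The balanced condition is obtained by averaging over an auxiliary circle, in the spirit of convex integration \cite{gromov86}.

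The plan of the paper is the following. Section \ref{Prelim} fixes notation and reduces Gromov-Hausdorff convergence to a statement about the limiting form. In Section \ref{Map} we construct the map to $M$. Theorems \ref{Intro:ThmMain}, \ref{Intro:ThmProj} and \ref{Intro:ThmExt} are proved in Sections \ref{Bal}, \ref{Proj} and \ref{Ext} respectively.

\section{Preliminaries}\label{Prelim}

\noindent This section collects the general facts used in all three proofs. We write $E=\mathbb C/(2\pi\mathbb Z+2\pi i\mathbb Z)$, and on $\PP=\mathbb C\cup\{\infty\}$ we use the metric
\begin{equation*}
\omega_{FS}=\lambda\,id\zeta\wedge d\bar\zeta,\qquad\lambda=\frac{2}{(1+|\zeta|^2)^2},
\end{equation*}
which satisfies $\Ric\omega_{FS}=\omega_{FS}$. Objects on a factor of a product are regarded as objects on the product, and differentials of maps are extended complex linearly. We may assume that $\dim M\geq1$ in the construction of Section \ref{Map}; when $M$ is a point, the constant map has all the properties required there.

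A non-negative $(1,1)$-form $\gamma$ assigns the length $|U|_\gamma=\gamma(U,JU)^{1/2}$ to a real tangent vector $U$. The infimum of the lengths of piecewise smooth paths is a continuous pseudo-distance $d_\gamma$.

\subsection{Affine solutions}

The following lemma lets us prescribe the limiting form rather than the initial metric.

\begin{lemma}\label{Prelim:Affine}
Let $\Omega$ be a volume form on a compact complex manifold $X$, let $\rho=-i\ddb\log\Omega$, and let $\gamma$ be a smooth non-negative $(1,1)$-form with non-zero kernel at every point. Suppose that for $0\leq t<1$
\begin{equation*}
\omega(t):=\gamma+(1-t)\rho>0,\qquad\omega(t)^n=c(t)\Omega
\end{equation*}
for some constants $c(t)$. Then $\omega(t)$ is the maximal solution of both \eqref{Intro:CRF} and \eqref{Intro:CE} starting at $\omega_0=\gamma+\rho$, and $d_{\omega(t)}\to d_\gamma$ uniformly on $X\times X$ as $t\to1$.
\end{lemma}

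\begin{proof}
We have $\Ric\omega(t)=\rho$ and $\omega(t)=\omega_0-t\rho$, so both equations hold. On $\ker\gamma$ the form $\rho$ equals $\omega_0$ and is positive. If $t\geq1$, the form $\gamma+(1-t)\rho+i\ddb\psi$ is therefore non-positive on $\ker\gamma$ at a maximum point of $\psi$. By \eqref{Intro:T} we get $T=1$.

Since $\omega(t)=(1-t)\omega_0+t\gamma$, we have $d_{\omega(t)}\geq\sqrt t\,d_\gamma$. The length of a fixed path converges to its $\gamma$-length, so $d_{\omega(t)}\to d_\gamma$ pointwise. The bound $\omega(t)\leq C\omega_0$ makes these functions equicontinuous, so the convergence is uniform.
\end{proof}

\begin{lemma}\label{Prelim:Limit}
Let $\gamma\geq0$ be a smooth $(1,1)$-form on $X$ and let $f:X\to(M,g_M)$ be smooth. Assume that:
\begin{enumerate}
\item[(a)] $|df(U)|\leq|U|_\gamma$ for all real tangent vectors $U$;
\item[(b)] $d_\gamma(x,x')=0$ whenever $f(x)=f(x')$;
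\item[(c)] on some open set $O$ with $f(O)=M$ there is a smooth bundle map $s:f^*TM\to TX$ with $df(s\nu)=\nu$ and $|s\nu|_\gamma\leq|\nu|$.
\end{enumerate}
Then $d_\gamma(x,x')=d_M(f(x),f(x'))$. In the situation of Lemma \ref{Prelim:Affine}, it follows that $(X,\omega(t))$ converges to $(M,g_M)$ in the Gromov-Hausdorff sense.
\end{lemma}

\begin{proof}
By (b), $d_\gamma$ descends to a pseudo-distance $d'$ on $M$, and $d'\geq d_M$ by (a). By (c), $f$ is a submersion on $O$, so some compact set $O_1\subset O$ maps onto $M$. The map $s$ is an Ehresmann connection which is bounded near $O_1$. Hence there is $\varepsilon>0$ such that every geodesic of length at most $\varepsilon$ has a horizontal lift starting in $O_1$. The $\gamma$-length of the lift is at most the length of the geodesic. Subdividing minimizing geodesics gives $d'\leq d_M$. For the last statement, $f$ is surjective and its distortion with respect to $d_{\omega(t)}$ tends to zero.
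\end{proof}

\subsection{Null vector fields}

Condition (b) will be checked with the help of the following notion.

\begin{definition}
Let $d$ be a continuous pseudo-distance on a closed manifold $N$. A smooth complex vector field $W$ is null for $d$ if $W(d(p,\cdot))=0$ in the sense of distributions for every $p\in N$.
\end{definition}

\noindent Null fields form a module over $C^\infty(N,\mathbb C)$ which is closed under $C^1$ limits. A field is null if and only if its real and imaginary parts are. A real field annihilates a continuous function if and only if the function is invariant under its flow. Thus a real field is null if and only if each of its orbits has $d$-diameter zero.

Let $D_j\subset\mathbb C$, $j\geq1$, be the open disc with center $4^{-j}$ and radius $4^{-j-1}$. Fix smooth functions $\beta_j\geq0$ on $\PP$ with $\{\beta_j>0\}=D_j$. Let $W_1,W_2,\ldots$ be smooth $(1,0)$ vector fields on a compact complex manifold $N$. On $\mathbb C\times N$ we set
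\begin{equation}\label{Prelim:Twist}
V=\sum_j\varepsilon_j\beta_j(\zeta)W_j,\qquad\ell=\partial_\zeta+V,
\end{equation}
where the constants $\varepsilon_j>0$ are so small that the series converges in $C^\infty$. Near $\zeta=\infty$ we have $V=0$. So $\ell$ spans a smooth line field on $\PP\times N$, and the projection $\Pi:T(\PP\times N)\to TN$ along this line field is smooth.

\begin{lemma}\label{Prelim:Null}
Let $\gamma\geq0$ be a smooth $(1,1)$-form on $\PP\times N$ with $\ell\in\ker\gamma$, and let $d$ be the restriction of $d_\gamma$ to $\{\infty\}\times N$. Then every $W_j$ is null for $d$. Moreover every point is joined to $\{\infty\}\times N$ by a path of $\gamma$-length zero.
\end{lemma}

\begin{proof}
Every path in $\PP$ has lifts tangent to the line field, and these have length zero. This gives the second claim. Over the complement of $\bigcup_jD_j$ the lifts are constant in $N$. Over a horizontal chord of $D_j$ they follow the flow of $W_j+\overline W_j$ for the time $\varepsilon_j\int\beta_j$, where the integral is taken along the chord. As the chord varies, this time takes all sufficiently small positive values. Join the two ends of the chord to $\infty$ outside the discs. We find that $d$ vanishes along the orbits of $W_j+\overline W_j$. Vertical chords give the same conclusion for $i(W_j-\overline W_j)$.
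\end{proof}

\section{A map with collapsible fibers}\label{Map}

\noindent In this section we construct the map along which our solutions collapse.

\begin{proposition}\label{Map:Prop}
Let $M$ be a closed smooth manifold. There are integers $r,k$ with the following property. Let $Z$ be a compact complex manifold whose fundamental group surjects onto the free group $F_r$, and put $Y=Z\times E^k$. Then there is a smooth map $f:Y\to M$ such that:
\begin{enumerate}
\item[(1)] Let $\mathcal H$ be the space of smooth $(1,0)$ vector fields $W$ on $Y$ with $df(W)=0$. If $d$ is a continuous pseudo-distance on $Y$ for which all fields in $\mathcal H$ are null, then every fiber of $f$ has $d$-diameter zero.
\item[(2)] There is a compact set $K\subset Y$ with $f(K)=M$, at each point of which $df:T^{1,0}E^k\to TM\otimes\mathbb C$ is surjective.
\end{enumerate}
\end{proposition}

\noindent The idea is to cut $Z$ into pieces indexed by the top-dimensional simplices of $M$. Over each piece the torus is mapped onto the corresponding simplex, and over the neck between two pieces it is mapped onto their common facet.

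\subsection{Cutting along a graph}

Let $m=\dim M$. Choose a smooth triangulation of $M$ \cite{whitehead40} and pass to its barycentric subdivision. The vertices are then labeled by $0,\ldots,m$, and each $m$-simplex has one vertex of each label. Number the vertices of
\begin{equation*}
\Delta=\{b\in\mathbb R^m:1\geq b_1\geq\cdots\geq b_m\geq0\}
\end{equation*}
by $0,\ldots,m$. We regard each $m$-simplex as a label-preserving smooth embedding $\sigma:\Delta\to M$. If $\sigma$ and $\sigma'$ share a facet, it is opposite to the vertex with the same label $i$ in both, and $\sigma=\sigma'$ on the corresponding facet $\Delta_i$ of $\Delta$.

Let $\mathcal G$ be the connected graph whose vertices are the $m$-simplices and whose edges are the $(m-1)$-simplices. We define $r=b_1(\mathcal G)$, which is positive because $\mathcal G$ has no vertex of degree less than two.

\begin{lemma}\label{Map:Cut}
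If $\pi_1(Z)$ surjects onto $F_r$, there are disjoint connected two-sided closed real hypersurfaces $\Sigma_e\subset Z$ whose dual graph is $\mathcal G$. That is, the components of their complement correspond to the vertices of $\mathcal G$, and $\Sigma_e$ lies between the two components corresponding to the ends of $e$.
\end{lemma}

\begin{proof}
Realize the surjection by a map to a wedge of $r$ circles which is transverse to the midpoints of the circles. Up to homotopy this map factors through the dual graph of the components of the preimage of the midpoints. That graph thus has first Betti number at least $r$. Taking $r$ of its edges outside a spanning tree, we find $r$ disjoint connected two-sided hypersurfaces with connected complement.

Assign these to the edges of $\mathcal G$ outside a spanning tree $\mathcal T$, and cut $Z$ open along them. The result is a connected manifold, each boundary component of which is labeled by a vertex of $\mathcal G$. Let $\sigma$ be a leaf of $\mathcal T$. Join a small ball by disjoint arcs to the boundary components labeled $\sigma$, and take a regular neighborhood of the union. Its frontier is the connected sum of a sphere with those components. The frontier is connected, and so the complement of the neighborhood is connected. Assign the neighborhood to $\sigma$ and the frontier to the edge of $\mathcal T$ at $\sigma$. Now remove the neighborhood, label the new boundary component by the neighbor of $\sigma$ in $\mathcal T$, and delete $\sigma$ from $\mathcal T$. Repeat until one vertex is left, and assign the remaining piece to it.
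\end{proof}

\subsection{Construction of the map}

We first map a torus onto $\Delta$. Let $\eta:[0,\infty)\to[0,1]$ be smooth, with $\eta(0)=1$, $\eta'<0$ on $[0,1)$ and $\eta=0$ on $[1,\infty)$. The unit ball of $\mathbb C^2$ embeds in $E^2$. Define $\chi:E^2\to[0,1]$ by $\chi(z)=\eta(|z|^2)$ on this ball and $\chi=0$ elsewhere. Set
\begin{equation*}
\kappa:(E^2)^m\to\Delta,\qquad\kappa_j(a_1,\ldots,a_m)=\chi(a_1)\cdots\chi(a_j).
\end{equation*}
This map is surjective. Over the interior of $\Delta$ we have $0<\chi(a_j)<1$ and $\partial\chi(a_j)\neq0$ for all $j$, so there
\begin{equation}\label{Map:Onto}
d\kappa:T^{1,0}E^{2m}\to\mathbb C^m\quad\text{is surjective.}
\end{equation}

\begin{lemma}\label{Map:Kappa}
Let $d$ be a continuous pseudo-distance on $E^{2m}$ for which all $(1,0)$ fields annihilated by $d\kappa$ are null. Then every fiber of $\kappa$ has $d$-diameter zero.
\end{lemma}

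\begin{proof}
Let $b\in\Delta$ and let $j_0$ be the first index with $b_{j_0}=0$, or $j_0=m+1$ if there is none. The fiber over $b$ is a product. Its $j$-th factor is a round sphere or a point for $j<j_0$, is $\{\chi=0\}$ for $j=j_0$, and is $E^2$ for $j>j_0$.

On any factor $E^2$, the field $\chi\cdot(\bar z_2\partial_{z_1}-\bar z_1\partial_{z_2})$ annihilates $\kappa$. On each sphere its real and imaginary parts generate the transitive action of the unit quaternions. Next, take a coordinate field on a factor with $j\geq j_0$ and multiply it by a function of $a_{j_0}$ supported outside the closed unit ball. This field also annihilates $\kappa$. The complement of the closed ball is connected and dense in $\{\chi=0\}$, so the lemma follows from the continuity of $d$.
\end{proof}

For each $i$ let $\pi_i:\Delta\to\Delta_i$ be an affine retraction sending the $i$-th vertex to another vertex. For $0\leq\mu\leq1$ put $L^i_\mu=(1-\mu)\operatorname{id}+\mu\pi_i$. When $\mu<1$ this is an affine embedding of $\Delta$ into itself which maps interior points to interior points. Since $\pi_i^2=\pi_i$,
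\begin{equation}\label{Map:Semigroup}
L^i_{\mu'}\circ L^i_{\mu''}=L^i_\mu\quad\text{if}\quad(1-\mu')(1-\mu'')=1-\mu .
\end{equation}
Choose disjoint collars $\Sigma_e\times[-2,2]$, with collar coordinate $\xi$. Let $Z_\sigma$ be the component of the complement of the open collars which corresponds to $\sigma$. Let $\mu:[-2,2]\to[0,1]$ be smooth, even and non-increasing in $|\xi|$, equal to $1$ exactly on $[-1,1]$ and equal to $0$ near $\pm2$.

Define $F:Z\times\Delta\to M$ by $F(z,b)=\sigma(b)$ for $z\in Z_\sigma$. On a collar running from $Z_\sigma$ to $Z_{\sigma'}$, with common facet $\Delta_i$, define
\begin{equation*}
F(z,b)=\begin{cases}\sigma(L^i_{\mu(\xi)}b),&\xi\leq0,\\ \sigma'(L^i_{\mu(\xi)}b),&\xi\geq0.\end{cases}
\end{equation*}
For $|\xi|\leq1$ both expressions equal $\sigma(\pi_ib)$. So $F$ is smooth, and it is clearly surjective.

Finally choose real vector fields $V_1,\ldots,V_l$ which span $TM$ at every point. For $w\in E^l$ define a diffeomorphism of $M$ by composing their flows,
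\begin{equation*}
\Phi_w=\exp\big(\sin(\Re w_1)V_1\big)\circ\cdots\circ\exp\big(\sin(\Re w_l)V_l\big).
\end{equation*}
We put $k=2m+l$ and
\begin{equation*}
f:Z\times E^{2m}\times E^l\to M,\qquad f(z,a,w)=\Phi_w\big(F(z,\kappa(a))\big).
\end{equation*}

\subsection{The fibers}

We now verify that this map has the required properties.

\begin{proof}[Proof of Proposition \ref{Map:Prop}]
At $w=0$ we have $df(\partial_{w_j})=V_j/2$. Thus (2) holds with $K=\{w=0\}$.

Let $d$ be as in (1), and call two points equivalent if their $d$-distance is zero. This is a closed equivalence relation. By Lemma \ref{Map:Kappa}, $d$ descends to a continuous pseudo-distance on $Z\times\Delta\times E^l$. In the first two steps $w$ is fixed and omitted from the notation.

\smallskip
\noindent\textit{Step 1.} Let $\mathcal R\subset Z\times\Delta$ be the open set where $b$ is an interior point and $z$ lies in no $\Sigma_e\times[-1,1]$. We claim that a path in $\mathcal R$ on which $F$ is constant stays in one equivalence class.

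Let $(z_0,b_0)\in\mathcal R$ and $\kappa(a_0)=b_0$. For $z$ near $z_0$ the map $F(z,\cdot)$ is an embedding. By \eqref{Map:Onto}, near $(z_0,a_0)$ we can add to each holomorphic coordinate field of $Z$ a $(1,0)$ field tangent to $E^{2m}$, so that the sum annihilates $F(z,\kappa(a))$. After multiplication by a cutoff function these fields lie in $\mathcal H$. The flows of their real and imaginary parts carry $(z_0,a_0)$ to a point $(z,a)$ over any prescribed $z$ near $z_0$. Here $\kappa(a)$ must be the unique $b$ with $F(z,b)=F(z_0,b_0)$. So the equivalence class is locally constant along the path, which proves the claim.

\smallskip
\noindent\textit{Step 2.} We claim that the class of $(z,b)$ depends only on $F(z,b)$.

By Step 1 and continuity, for $z\in Z_\sigma$ the class of $(z,b)$ is independent of $z$. Denote it by $[\sigma,b]$. Now let $z$ lie in the collar from $Z_\sigma$ to $Z_{\sigma'}$ with $-2\leq\xi<-1$, and let $b$ be an interior point. Decrease the collar coordinate $\xi'$ from $\xi$ to $-2$, and move the second component along
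\begin{equation*}
b(\xi')=\big(L^i_{\mu(\xi')}\big)^{-1}L^i_{\mu(\xi)}b .
\end{equation*}
Since $\mu(\xi')\leq\mu(\xi)<1$, \eqref{Map:Semigroup} shows that this path lies in $\mathcal R$. The map $F$ is constant on it. Therefore $(z,b)$ belongs to $[\sigma,L^i_{\mu(\xi)}b]$. By continuity this holds also for $\xi=-1$ and for all $b\in\Delta$. The same argument applies to $\sigma'$ on $1\leq\xi\leq2$.

For $|\xi|<1$ the map $F$ is independent of $z$, so every $(1,0)$ field on $Z$ supported there lies in $\mathcal H$. Hence the class of $(z,b)$ is independent of $z\in\Sigma_e\times[-1,1]$, and it equals both $[\sigma,\pi_ib]$ and $[\sigma',\pi_ib]$.

We have shown that every $(z,b)$ lies in a class $[\sigma,b']$ with $\sigma(b')=F(z,b)$, and that $[\sigma,b']=[\sigma',b']$ when $\sigma(b')$ lies in a common facet of $\sigma$ and $\sigma'$. Any two $m$-simplices containing a point $p$ are joined by a chain of $m$-simplices in which consecutive ones share a facet containing $p$. Indeed, a small ball about $p$ remains connected after the $(m-2)$-skeleton is removed. This proves the claim.

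\smallskip
\noindent\textit{Step 3.} By Step 2, $d$ descends through $(f,w)$ to a continuous pseudo-distance on $M\times E^l$. It remains to show that the class of $(p,w)$ is independent of $w$.

Let $M'$ be the $(m-1)$-skeleton and suppose that $\Phi_{w}^{-1}(p)\notin M'$. Then $p=f(z,a,w)$ with $z$ in some $Z_\sigma$ and $\kappa(a)$ an interior point. As in Step 1, near $(z,a,w)$ the fields $\partial_{w_j}$ can be corrected by fields tangent to $E^{2m}$ so as to annihilate $f$. Thus $(p,w')$ is equivalent to $(p,w)$ for all $w'$ near $w$.

Now fix a smooth path $w(\tau)$, $\tau\in\mathbb R$. The map $(p,\tau)\mapsto\Phi_{w(\tau)}^{-1}(p)$ is a submersion, and $M'$ is a finite union of compact subsets of smooth hypersurfaces. By parametric transversality, for almost every $p$ the curve $\Phi_{w(\tau)}^{-1}(p)$ meets $M'$ for only finitely many $\tau\in[0,1]$. The class of $(p,w(\tau))$ is locally constant at all other times, and so by continuity $(p,w(0))$ and $(p,w(1))$ are equivalent. By density the same is true for every $p\in M$.
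\end{proof}

\subsection{An adapted Hermitian metric}

The metric $g_M$ enters only through the next lemma.

\begin{lemma}\label{Map:Metric}
Let $f$ be as in Proposition \ref{Map:Prop} and let $g_M$ be a Riemannian metric on $M$. There is a Hermitian metric $h$ on $Y$ with $|df(U)|\leq|U|_h$, such that on an open set $O\supset K$ the map $df$ has a smooth right inverse $s$ with values in $TE^k$ and $|s\nu|_h=|\nu|$. In particular $|f^*\alpha|_h\leq|\alpha|$ for all real covectors $\alpha$ on $M$, with equality on $O$.
\end{lemma}

\begin{proof}
By (2), on a neighborhood $O'$ of $K$ the map $U\mapsto(df(U),df(JU))$ sends $TE^k$ onto $TM\oplus TM$. Its kernel in $TY$ is thus a complex subbundle $H$ over $O'$, which has a complex complement $S\subset TE^k$. Let $U_H$ be the projection of $U$ to $H$ along $S$. Take any Hermitian metric $h_0$ on $Y$ and a cutoff function $0\leq\phi\leq1$ supported in $O'$, with $\phi=1$ on an open set $O\supset K$. Set
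\begin{equation*}
|U|_h^2=|df(U)|^2+|df(JU)|^2+\phi|U_H|_{h_0}^2+(1-\phi)|U|_{h_0}^2 .
\end{equation*}
This is $J$-invariant and positive definite. Let $s\nu$ be the unique $U\in S$ with $df(U)=\nu$ and $df(JU)=0$. Then $|s\nu|_h=|\nu|$ on $O$.
\end{proof}

\section{Balanced initial metrics}\label{Bal}

\noindent In this section we prove Theorem \ref{Intro:ThmMain}. It is convenient to work with the inverse metric $G=g^{j\bar k}\partial_j\otimes\partial_{\bar k}$, because the balanced condition is linear in $G$ once the volume form is fixed. For a volume form $\Omega$, identified with its local density, define
\begin{equation*}
\dv W=\Omega^{-1}\partial_j(\Omega W^j),\qquad\delta G=\Omega^{-1}\partial_j(\Omega G^{j\bar k})\,\partial_{\bar k}.
\end{equation*}
Both expressions are independent of the holomorphic coordinates. The coefficients of $\omega^{n-1}$ are, up to constants, $\det(g)g^{j\bar k}$. Hence a metric whose volume form is a constant multiple of $\Omega$ is balanced if and only if $\delta G=0$. We also note that for any Hermitian tensor $G$
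\begin{equation}\label{Bal:Real}
\dv\overline{\delta G}=\Omega^{-1}\partial_k\partial_{\bar j}(\Omega G^{k\bar j})\quad\text{is real.}
\end{equation}

\subsection{The manifold}

We need a parallelizable manifold $Z$ whose fundamental group surjects onto $F_r$. The reflection group of the right-angled hyperbolic dodecahedron is cocompact. Keeping the reflections in three pairwise non-adjacent faces and killing the others gives a surjection onto $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$, a group which contains $F_2$ with index two. By Selberg's lemma the reflection group has a torsion-free subgroup of finite index in $\mathrm{PSL}_2(\mathbb C)$. The image of this subgroup has finite index, so it contains a free subgroup of finite index and rank at least $r$. Its preimage is a cocompact lattice $\Gamma$ which surjects onto $F_r$. We take $Z=\Gamma\backslash\mathrm{PSL}_2(\mathbb C)$.

Let $f:Y=Z\times E^k\to M$ be given by Proposition \ref{Map:Prop}. We add three copies of $E$, with coordinates $y,v,u$, and set
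\begin{equation*}
Y_0=Y\times E_y\times E_v,\qquad N=Y_0\times E_u,\qquad X_0=\PP\times Y_0,\qquad X=\PP\times N.
\end{equation*}
None of these depends on $g_M$. Let $\{e_a\}$ be a holomorphic frame of $Y_0$, and give $Y_0$ the volume form for which it is unimodular. Each $\dv e_a$ is holomorphic with integral zero, so it vanishes. We give $X_0$ and $X$ the product volume forms, using $\omega_{FS}$ on $\PP$ and the flat area form on $E_u$. The volume form $\Omega$ of $X$ has Ricci form $\rho=\omega_{FS}$. With $I=\sum_ae_a\otimes\bar e_a$ we have on $X_0$
\begin{equation}\label{Bal:Product}
\delta I=0,\qquad\delta(\lambda^{-1}\partial_\zeta\otimes\partial_{\bar\zeta})=0 .
\end{equation}

\subsection{The metric}

We first build a circle of inverse metrics on $X_0$ whose average is a product. The circle is parametrized by $x=\Re u$, and $\langle\cdot\rangle$ denotes the average over $x$.

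Let $Q_0$ be the inverse of the product of the metric $h$ of Lemma \ref{Map:Metric} with a flat metric on $E_y\times E_v$. Choose $\varepsilon>0$ with $2\varepsilon I\leq Q_0$. Choose a smooth periodic function $0\leq\psi(x)\leq1$, equal to $1$ near $x=0$, whose average $\vartheta$ satisfies $\vartheta\leq1/2$ and $\vartheta Q_0\leq\varepsilon I/3$.

Let $W_1,W_2,\ldots$ consist of the three fields
\begin{equation}\label{Bal:Three}
\partial_v,\qquad\partial_y,\qquad e^{i\Re y}\partial_y,
\end{equation}
followed by a $C^1$-dense sequence in $\mathcal H$. Define $V$ on $X_0$ by \eqref{Prelim:Twist}, with the $\varepsilon_j$ so small that $P:=\lambda^{-1}V\otimes\overline V\leq\varepsilon I/3$. Put
\begin{equation*}
Q_1=\frac{\varepsilon I-P-\vartheta Q_0}{1-\vartheta},\qquad Q=\psi Q_0+(1-\psi)Q_1 .
\end{equation*}
Then $\varepsilon I/3\leq Q_1\leq2\varepsilon I\leq Q_0$. As tensors along $Y_0$ we therefore have
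\begin{equation}\label{Bal:Q}
0<Q\leq Q_0,\qquad Q=Q_0\ \text{ near }x=0,\qquad\langle Q\rangle=\varepsilon I-P .
\end{equation}
Define a family of positive definite tensors on $X_0$ by
\begin{equation*}
G_0=\lambda^{-1}(\partial_\zeta+e^{ix}V)\otimes\overline{(\partial_\zeta+e^{ix}V)}+Q .
\end{equation*}
Its average is $\lambda^{-1}\partial_\zeta\otimes\partial_{\bar\zeta}+\varepsilon I$, so $\langle\delta G_0\rangle=0$ by \eqref{Bal:Product}.

We now cancel $\delta G_0$ by terms involving $\partial_u$. Since the average vanishes, there is a unique periodic family $B$ of $(1,0)$ vector fields on $X_0$ with
\begin{equation}\label{Bal:B}
\tfrac12\partial_x\overline B=-\delta G_0,\qquad\langle B\rangle=0 .
\end{equation}
The function $\dv B$ has average zero, and its $x$-derivative is real by \eqref{Bal:Real}. So it is real, and there is a real periodic function $\varphi_1$ with $\frac12\partial_x\varphi_1=-\dv B$. On $X=X_0\times E_u$ set
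\begin{equation*}
G_1=G_0+\partial_u\otimes\overline B+B\otimes\partial_{\bar u}+\varphi_1\,\partial_u\otimes\partial_{\bar u}.
\end{equation*}
After adding a large constant to $\varphi_1$, this tensor is positive definite. Since $\partial_u=\frac12\partial_x$ on functions of $x$,
\begin{equation*}
\delta G_1=\delta G_0+\tfrac12\partial_x\overline B+\big(\dv B+\tfrac12\partial_x\varphi_1\big)\partial_{\bar u}=0 .
\end{equation*}

It remains to correct the volume form, and for this we use $\partial_v$. Let $g_1$ be the metric inverse to $G_1$, and put
\begin{equation*}
G=G_1+\varphi_2\,\partial_v\otimes\partial_{\bar v}.
\end{equation*}
Passing from $G_1$ to $G$ divides the volume form by $1+\varphi_2(g_1)_{\bar vv}$. We can thus choose a smooth $\varphi_2\geq0$ which makes the volume form a small constant multiple of $\Omega$. All the data above are independent of $v$, hence so is $\varphi_2$, and $\delta G=0$. We conclude that the metric $\omega_0$ with inverse $G$ is balanced and satisfies $\omega_0^n=c\,\Omega$.

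\subsection{The limit}

We can now identify the solution and its limit.

\begin{proof}[Proof of Theorem \ref{Intro:ThmMain}]
The form $\rho=\omega_{FS}$ is non-negative of rank one, and $\tr_{\omega_0}\rho=\lambda G^{\zeta\bar\zeta}=1$. Therefore $\gamma:=\omega_0-\rho$ is non-negative with one-dimensional kernel, and $\omega(t)=\omega_0-t\rho$ is positive for $t<1$ with
\begin{equation*}
\omega(t)^n=(1-t)c\,\Omega,\qquad\tr_{\omega(t)}\rho=\frac1{1-t}.
\end{equation*}
Lemma \ref{Prelim:Affine} shows that $\omega(t)$ solves both equations with $T=1$, and (ii) and (iii) follow.

The kernel of $\gamma$ is spanned by $\ell=\lambda G^{j\bar\zeta}\partial_j$. The $\bar\zeta$-component of $\delta G_0$ is $\lambda^{-1}e^{ix}\dv V$. By \eqref{Bal:B} the $\bar\zeta$-component of $\overline B$ is $2i\lambda^{-1}e^{ix}\dv V$. Thus
\begin{equation*}
\ell=\partial_\zeta+\sum_j\varepsilon_j\beta_j(\zeta)\widetilde W_j,\qquad\widetilde W_j=e^{ix}\big(W_j+2i(\dv W_j)\partial_u\big).
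\end{equation*}
This has the form \eqref{Prelim:Twist} on $\PP\times N$, and $df(\ell)=0$. We check the hypotheses of Lemma \ref{Prelim:Limit}.

Let $\alpha$ be a real covector on $M$. The covector $f^*\alpha$ annihilates $\partial_\zeta$, $V$, $\partial_u$, $\partial_v$ and their conjugates. So only the term $Q$ of $G$ contributes to its norm. By \eqref{Bal:Q} and Lemma \ref{Map:Metric},
\begin{equation}\label{Bal:Lip}
|f^*\alpha|_{\omega_0}\leq|\alpha|,
\end{equation}
with equality at points over $O$ with $x$ near $0$. Since $\rho$ vanishes on $TN$, \eqref{Bal:Lip} gives
\begin{equation*}
|df(U)|=|df(\Pi U)|\leq|\Pi U|_{\omega_0}=|\Pi U|_\gamma=|U|_\gamma,
\end{equation*}
which is (a). On the open set where equality holds in \eqref{Bal:Lip}, $f$ is a Riemannian submersion for $\omega_0$. Its horizontal lift satisfies (c), because $\gamma\leq\omega_0$.

For (b), let $d$ be the restriction of $d_\gamma$ to $\{\infty\}\times N$. By Lemma \ref{Prelim:Null} all $\widetilde W_j$ are null. For the three fields \eqref{Bal:Three} these are
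\begin{equation*}
e^{ix}\partial_v,\qquad e^{ix}\partial_y,\qquad e^{ix+i\Re y}(\partial_y-\partial_u).
\end{equation*}
Hence $\partial_v,\partial_y,\partial_u$ are null, and then so is every $W_j$. So $d$ descends to a continuous pseudo-distance on $Y$ for which, by density, all of $\mathcal H$ is null. Proposition \ref{Map:Prop} gives (b) for points of $\{\infty\}\times N$. Any other point is joined to $\{\infty\}\times N$ by a path of length zero, on which $f$ is constant by (a). This proves (b), and (i) follows from Lemma \ref{Prelim:Limit}.
\end{proof}

\section{Projective manifolds}\label{Proj}

\noindent In this section we replace the parallelizable manifold $Z$ by a curve. The Ricci form then has a negative direction, and we compensate for it by adjusting the limiting form along the curve.

\begin{proof}[Proof of Theorem \ref{Intro:ThmProj}]
Let $C$ have genus $\max(r,2)$, so that $\pi_1(C)$ surjects onto $F_r$. Let $\omega_C$ be the metric with $\Ric\omega_C=-\omega_C$. Take $f:Y=C\times E^k\to M$ from Proposition \ref{Map:Prop} and $h$ from Lemma \ref{Map:Metric}, regarded as a $(1,1)$-form. Put $A=E^k\times E_v$, $N=C\times A$ and $X=\PP\times N$. The product volume form $\Omega$ has Ricci form
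\begin{equation*}
\rho=\omega_{FS}-\omega_C .
\end{equation*}

Let the sequence $W_j$ consist of $\partial_v$ and a $C^1$-dense sequence in $\mathcal H$, and define $V$, $\ell$ and $\Pi$ as in \eqref{Prelim:Twist}. Let $V_C$ be the component of $V$ along $C$, and let $q$ be the ratio of the $\omega_C$-norm of $V_C$ to the $\omega_{FS}$-norm of $\partial_\zeta$. The function $q^2$ is smooth on $X$, and we choose the $\varepsilon_j$ so that $q^2\leq1/2$.

Let $D$ be the determinant of the restriction of $h$ to $TE^k$. Write the quotient metric induced by $h$ on $TC=TY/TE^k$ as $\Theta_0\omega_C$. Choose a constant $\Lambda\geq\max(2,\sup\Theta_0)$ and define
\begin{equation*}
\Theta=\frac{\Lambda}{1-q^2},\qquad\gamma=\Pi^*\Big(h+(\Theta-\Theta_0)\omega_C+D^{-1}\,idv\wedge d\bar v\Big).
\end{equation*}
Then $\gamma\geq0$, and its kernel is spanned by $\ell$.

We compute the determinant of $\gamma+\tau\rho$ for $0<\tau<\Lambda$. The restriction of this form to $TA$ is positive with determinant one. In suitable unitary frames of $T\PP$ and $TC$, the Schur complement of this block is
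\begin{equation*}
\begin{pmatrix}\Theta q^2+\tau&-\Theta q\\-\Theta q&\Theta-\tau\end{pmatrix}.
\end{equation*}
Its diagonal entries are positive, and its determinant is $\tau\Theta(1-q^2)-\tau^2=\tau(\Lambda-\tau)$. Hence
\begin{equation*}
\gamma+\tau\rho>0,\qquad(\gamma+\tau\rho)^n=c\,\tau(\Lambda-\tau)\,\Omega
\end{equation*}
for a constant $c$. Lemma \ref{Prelim:Affine} now applies to $\omega(t)=\gamma+(1-t)\rho$. The Ricci bounds follow from $\omega(t)-(1-t)\rho=\gamma\geq0$ and $\omega(t)+\rho=\gamma+(2-t)\rho\geq0$.

We again check the hypotheses of Lemma \ref{Prelim:Limit}. Condition (a) holds because $df\circ\Pi=df$ and $\gamma\geq\Pi^*h$. Condition (c) holds because the map $s$ of Lemma \ref{Map:Metric} takes values in $TE^k$, where $\gamma$ agrees with $h$. By Lemma \ref{Prelim:Null}, the field $\partial_v$ and all fields in $\mathcal H$ are null on $\{\infty\}\times N$. Condition (b) then follows from Proposition \ref{Map:Prop}, as at the end of Section \ref{Bal}.
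\end{proof}

\section{Rescaled limits at an extinction time}\label{Ext}

\noindent In this section we prove Theorem \ref{Intro:ThmExt}. Let $N=E^2$ carry the Euclidean metric $\omega_N$. For an open set $U\subset N$, let $d_U$ be the largest pseudo-distance which is bounded by the Euclidean distance and vanishes on each component of $U$. We will arrange for an increasing sequence of open sets to collapse one after another.

\subsection{Collapsing an open set}

We use the following theorem of Walsh \cite{walsh75}. A map from a compact connected PL manifold of dimension at least three to a compact connected polyhedron, which is surjective on fundamental groups, is homotopic to a continuous surjection with connected fibers. The next lemma is a variant of the approximation of Ferry-Okun \cite{fo95}.

\begin{lemma}\label{Ext:Lemma}
Let $(M,g_M)$ be closed and simply connected with diameter one. Let $B\subset N$ be a small open ball and let $0<\eta<1/4$. There are $\theta>0$ and an open set $U\subset N$, whose complement lies in $B$ and has non-empty interior, such that $(N,\theta^{-1}d_U)$ is within Gromov-Hausdorff distance $C\eta$ of $M$. Here $C$ is an absolute constant.
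\end{lemma}

\begin{proof}
Take a closed coordinate cube $Q\subset B$ with vertices in $2\pi\mathbb Q^4$. Walsh's theorem gives a surjection $S^4=Q/\partial Q\to M$ with connected fibers. Extend it by its boundary value $p_0$ to a map $p:N\to M$. The preimage in $S^4$ of a connected open set is connected and open, and it stays so after one point is removed.

Complete $p_0$ to an $\eta^2$-dense set of distinct points $p_0,\ldots,p_l$, and put $d_{ij}=d_M(p_i,p_j)$. Call $i$ and $j$ neighbors if $0<d_{ij}\leq\eta$. Subdividing a minimizing geodesic into at most $2/\eta+1$ pieces of length at most $\eta/2$, we see that any $i,j$ are joined by a chain of neighbors of total length at most $d_{ij}+5\eta$. The sets $O_i=p^{-1}(B_M(p_i,2\eta))\cap\operatorname{int}Q$ are connected and cover $\operatorname{int}Q$, and $O_i\cap O_j\neq\emptyset$ for neighbors.

We claim that the cubes of a sufficiently fine grid on $N$ can be labeled by $0,\ldots,l$ so that the union $C_i$ of the closed cubes with label $i$ satisfies:
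\begin{itemize}
\item $C_i$ is connected through facets, and $C_0$ contains $N\setminus Q$;
\item $p(C_i)\subset B_M(p_i,3\eta)$;
\item $C_i$ and $C_j$ share a facet whenever $i,j$ are neighbors.
\end{itemize}
Choose $\epsilon>0$ such that $p$ oscillates by less than $\eta$ on balls of radius $10\epsilon$. By general position in dimension four there are connected polygonal graphs $K_i\subset O_i$ whose union is $\epsilon$-dense in $Q$, and which are disjoint apart from one meeting point for each pair of neighbors. Near such a point the two graphs can be taken to be the two halves of a coordinate segment. Join $K_0$ to $\partial Q$ by an arc in $O_0\cup\partial Q$ which avoids the other graphs. In a fine grid subdividing $Q$, follow each $K_i$ by a family of cubes connected through facets, so that the families have no cube in common and those of neighbors meet along a facet. Label these cubes accordingly, and label the cubes outside $Q$ by $0$. Then, in successive rounds, give each unlabeled cube the label of a previously labeled cube with which it shares a facet, if there is one. Every cube lies within $10\epsilon$ of the place where its label originated. This proves the claim.

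Let $\delta$ be the mesh of the grid and take $\theta$ much smaller than $\delta$. Let $U_i'$ be the set of points of $C_i$ at $\ell^\infty$-distance more than $4\eta\theta$ from all other $C_j$. This set is open and connected, and every point of $C_i$ is within Euclidean distance $10\eta\theta$ of it. For each pair of neighbors choose a common facet. On the normal line through its center place two open balls of radius $\delta/10$, one on each side, each at distance $\theta d_{ij}/2$ from the facet. Let $U_i$ be the union of $U_i'$ with those balls which lie in $C_i$. It is again connected.

If $C_i$ and $C_j$ are disjoint, then $\dist(U_i,U_j)\geq\delta\geq\theta$. If they meet, then $d_{ij}\leq6\eta$ while $\dist(U_i',U_j')\geq8\eta\theta$. Taking the balls into account, we get
\begin{equation*}
\dist(U_i,U_j)\geq\theta d_{ij}
\end{equation*}
for all $i,j$, with equality for neighbors. Put $U=\bigcup_iU_i$. The $d_U$-distance between two components is the least sum of Euclidean distances along a chain of components joining them. Therefore
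\begin{equation*}
d_{ij}\leq\theta^{-1}d_U(U_i,U_j)\leq d_{ij}+5\eta .
\end{equation*}
Since $U$ is $10\eta$-dense for $\theta^{-1}d_U$, the Gromov-Hausdorff estimate follows. The complement of $U$ has non-empty interior, and it lies in $B$ when $\theta$ is small.
\end{proof}

\subsection{Collapsing at successive times}

It remains to superimpose infinitely many of these configurations.

\begin{proof}[Proof of Theorem \ref{Intro:ThmExt}]
The Gromov-Hausdorff space is separable. So there is a sequence $M_J$ of simply connected closed Riemannian manifolds of diameter one, every tail of which is dense among all such manifolds. Using Lemma \ref{Ext:Lemma} repeatedly, choose balls $B_J$ with radii tending to zero and open sets $U_J$ with
\begin{equation*}
B_{J+1}\subset N\setminus U_J\subset B_J,
\end{equation*}
such that $(N,d_{U_J})$, rescaled to diameter one, is within distance $1/J$ of $M_J$. The sets $U_J$ increase, and $\diam d_{U_J}\to0$. Choose smooth $\chi_J\geq0$ with $\{\chi_J>0\}=U_J$, and put $W_{2J-1}=\chi_J\partial_{z_1}$ and $W_{2J}=\chi_J\partial_{z_2}$.

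For any admissible choice of the $\varepsilon_j$ in \eqref{Prelim:Twist}, set
\begin{equation*}
\gamma=\Pi^*\omega_N,\qquad\omega(t)=\gamma+(1-t)\omega_{FS}.
\end{equation*}
Then $\omega(t)>0$ and $\omega(t)^3=3(1-t)\,\omega_{FS}\wedge\omega_N^2$. By Lemma \ref{Prelim:Affine} this solves both equations with $T=1$, and (ii) and (iii) hold. By Lemma \ref{Prelim:Null}, the restriction of $d_\gamma$ to $\{\infty\}\times N$ is at most $d_{U_J}$ for every $J$, and every point is at distance zero from this slice. So $d_\gamma=0$ and $\diam(X,\omega(t))\to0$.

Let $\gamma_J$ and $\omega_J(t)$ be defined in the same way using only $W_1,\ldots,W_{2J}$. We claim that
\begin{equation}\label{Ext:Distance}
d_{\gamma_J}\big((\zeta,z),(\zeta',z')\big)=d_{U_J}(z,z').
\end{equation}
Along a path $(\zeta(\tau),z(\tau))$, the function $d_{U_J}(z(0),z(\tau))$ is Lipschitz. Its derivative vanishes when $z(\tau)\in U_J$. At almost all other times it is at most $|\dot z|$, which is then the $\gamma_J$-speed of the path, because $W_1,\ldots,W_{2J}$ vanish outside $U_J$. This gives the inequality $\geq$ in \eqref{Ext:Distance}. The opposite inequality holds on $\{\infty\}\times N$ by Lemma \ref{Prelim:Null}. It extends to all points, since neither side changes along a path of $\gamma_J$-length zero.

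We choose the constants $\varepsilon_j$ inductively. Once $\varepsilon_1,\ldots,\varepsilon_{2J}$ are fixed, Lemma \ref{Prelim:Affine} provides $t_J\in(1-1/J,1)$ with
\begin{equation*}
|d_{\omega_J(t_J)}-d_{\gamma_J}|\leq J^{-1}\diam d_{U_J}.
\end{equation*}
Since $\omega_J(t_J)$ is positive definite, we can require all later $\varepsilon_j$ to be so small that
\begin{equation*}
(1+J^{-1})^{-1}\omega_J(t_J)\leq\omega(t_J)\leq(1+J^{-1})\,\omega_J(t_J).
\end{equation*}
Together with smooth convergence in \eqref{Prelim:Twist}, this places only finitely many upper bounds on each $\varepsilon_j$. By \eqref{Ext:Distance} and the last two inequalities, the Gromov-Hausdorff distance between $M_J$ and $(X,\omega(t_J))$, rescaled to diameter one, tends to zero. Every $(M,g_M)$ in the statement is the limit of a subsequence of the $M_J$, and the theorem follows.
\end{proof}

\end{document}
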